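\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, total={6.5in, 9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\de}{\,\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\bj}{\mathbf j}
\newcommand{\be}{\mathbf e}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Hearing a cuboid from finitely many Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

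\begin{abstract}
We prove that Steklov isospectral cuboids are isometric, in every dimension. This was conjectured by Girouard, Lagac\'e, Polterovich and Savo. We also prove that it is enough to compare a number of eigenvalues which depends only on the dimension, however thin the cuboids are. The analogue of this stronger statement is false for the Dirichlet and Neumann Laplacians. The eigenvalues belong to surface waves and edge waves, and each family of waves is described by the lattice points of an ellipsoid perturbed by a bounded phase. We evaluate the resonant exponential sums over these points. Their frequencies give the lengths of the sides along which the waves travel, and their phases give the codimension of the edge carrying the waves. The passage to finitely many eigenvalues relies on an analytic compactification of the set of cuboids.
\end{abstract}

\maketitle

\section{Introduction}

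\subsection{The Steklov problem}

Let $d\geq2$ and let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outward normal derivative $\del_\nu$. A number $\sigma$ is a Steklov eigenvalue of $\Omega$ if some non-zero $u\in H^1(\Omega)$ is a weak solution of
\begin{equation}\label{eq:steklov}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\del_\nu u=\sigma u&\text{on }\del\Omega.
\end{cases}
\end{equation}
We list the eigenvalues with multiplicity as $0=\sigma_0(\Omega)<\sigma_1(\Omega)\leq\sigma_2(\Omega)\leq\dots$ and we write
\[
N_\Omega(\sigma):=\#\{k\in\N_0:\sigma_k(\Omega)<\sigma\}.
\]
Under dilations, $\sigma_k(\rho\Omega)=\rho^{-1}\sigma_k(\Omega)$. Two domains are \emph{Steklov isospectral} if their lists of eigenvalues coincide.

\subsection{Our problem}

A \emph{cuboid} is a product $\Omega=(0,\ell_1)\times\dots\times(0,\ell_d)$ with $d\geq2$. We denote its volume and the measure of its boundary by
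\[
V=\ell_1\cdots\ell_d,\qquad S=\sum_{i=1}^d\frac{2V}{\ell_i}.
\]
The following conjecture closes the introduction of \cite{GLPS}.

\begin{conj}[Girouard, Lagac\'e, Polterovich, Savo \cite{GLPS}, 2019]\label{conj}
Two cuboids which are Steklov isospectral are isometric.
\end{conj}

It is proved in \cite{GLPS} when $d=2$, and when one of the two cuboids is a cube. To our knowledge, the general case has remained open in every dimension $d\geq3$.

\begin{rem}\label{rem:example}
The two-term Weyl law of \cite{GLPS} gives $S$ and the total measure of the facets of dimension $d-2$. For $d\geq3$, two numbers are too few. For instance, the cuboids $1\times4\times4$ and $2\times2\times5$ both have area $48$ and total edge length $36$. Moreover, since $\sigma$ appears in the boundary condition, the Steklov eigenvalues are not sums of eigenvalues attached to the individual sides, as Dirichlet eigenvalues are.
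\end{rem}

\subsection{Motivation}

The Steklov spectrum does not determine a general Euclidean domain. Hu, Shi and Tang \cite{HST} have recently constructed non-isometric isospectral plane domains which are strictly convex. It is therefore natural to ask for uniqueness within classes of domains. In the plane, Krymski, Levitin, Parnovski, Polterovich and Sher \cite{KLPPS} recover the side lengths of a generic curvilinear polygon from the asymptotics of individual eigenvalues. For domains with edges in higher dimension, the available asymptotics concern the first two terms of the counting function \cite{GLPS,Ivrii,MSS,Park}. By Remark \ref{rem:example}, we have to look beyond these terms.

Our starting point is the work of Mayrand, Sen\'ecal and St-Amant \cite{MSS} on sloshing in a triangular prism. They sort their quasimodes into surface waves and edge waves. Gluing the surface waves that come from the two corners leads them to the lattice points of an ellipse whose boundary is displaced by a bounded phase. They use exponential sums to show that the lattice points are equidistributed with respect to this displacement, so that its average appears in the second term of the counting function. We use the same picture, but we keep the oscillations which this averaging discards. They turn out to contain the missing geometry.

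A second question is how many eigenvalues are needed. Chang and DeTurck \cite{CD} showed that a triangle is determined among triangles by finitely many Dirichlet eigenvalues, with a number that depends on the first two. Buser and Courtois \cite{BC} showed that a finite part of the spectrum of a hyperbolic surface determines all of it, with a number that depends on the genus and on a lower bound for the injectivity radius. Both bounds involve a restriction on how degenerate the geometry is. We will need no such restriction.

\subsection{Main results}

We first prove Conjecture \ref{conj}, together with a lower bound on the distance between the two spectra.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^d$ and $\Omega'\subset\R^{d'}$ be cuboids which are not isometric. Then
\[
\liminf_{T\to\infty}\;T^{-d/2}\int_T^{2T}\abs{N_\Omega(\sigma)-N_{\Omega'}(\sigma)}\de\sigma>0.
\]
In particular, Conjecture \ref{conj} holds in every dimension.
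\end{thm}

Thus a cuboid is determined by any tail of its spectrum. It is also determined by the bottom of its spectrum, in a uniform way.

\begin{thm}\label{thm:finite}
For every $D\geq2$ there is an integer $K(D)$ with the following property. If $\Omega$ and $\Omega'$ are cuboids of dimensions at most $D$ and
\[
\sigma_k(\Omega)=\sigma_k(\Omega')\qquad\text{for }1\leq k\leq K(D),
\]
then $\Omega$ and $\Omega'$ are isometric.
\end{thm}

Our proof does not give a value for $K(D)$; see Section \ref{sec:discussion}.

Both results come from a trace formula, which requires some notation. For a non-zero integer vector $\bj$ and an integer $Q\geq1$, let
\begin{equation}\label{eq:Theta}
|\bj|_\ell=\Big(\sum_i j_i^2\ell_i^2\Big)^{1/2},\qquad
\Theta_Q(\bj)=4\sum_i|j_i|\arctan\left(\frac{\sqrt Q\,|j_i|\ell_i}{|\bj|_\ell}\right).
\end{equation}
For $L>0$, define the finite sum
\begin{equation}\label{eq:c}
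c_\Omega(L)=\sum_{\bj\in\Z^d,\ 2|\bj|_\ell=L}\Big(S-\sum_{i:\,j_i\neq0}\frac{2V}{\ell_i}\Big)e^{-i\Theta_1(\bj)}.
\end{equation}
The weight in parentheses is the total area of the faces which are parallel to the vector $(j_1\ell_1,\dots,j_d\ell_d)$. Fix once and for all a non-zero function $\chi\geq0$ in $C_c^\infty((1,2))$. For $p\geq1$, put
\[
\kappa_p(L)=(2\pi)^{-p}\Big(\frac{2\pi}{L}\Big)^{\frac{p-1}2}e^{-\frac{i\pi(p-1)}4}\int\chi(s)s^{\frac{p-1}2}\de s.
\]
This number is non-zero and does not depend on the cuboid.

\begin{thm}\label{thm:trace}
Let $\Omega\subset\R^d$ be a cuboid and let $L>0$. As $T\to\infty$,
\[
\sum_{k}\chi\Big(\frac{\sigma_k(\Omega)}T\Big)e^{-iL\sigma_k(\Omega)}=\kappa_{d-1}(L)\,c_\Omega(L)\,T^{d/2}+O\big(T^{(d-1)/2}\big).
\]
\end{thm}

\subsection{Our approach}

In Section \ref{sec:spectrum}, we separate variables and attach a perturbed ellipsoid to each family of waves. For cuboids, such a lattice description is due to \cite{GLPS}; we rederive it from a gluing condition as in \cite{MSS}, in the form that we need. In Section \ref{sec:sums}, we compute exponential sums over these ellipsoids and prove Theorem \ref{thm:trace}. The tools are Poisson summation and stationary phase, whose use for integrable spectra is classical (see \cite{CdV}). In Section \ref{sec:inverse}, we recover the sides and prove Theorem \ref{thm:main}. We also show there that the cuboid is determined by the part of the spectrum which survives when some sides shrink to zero. In Section \ref{sec:finite}, we show that this part depends analytically on suitable parameters up to and including the degenerate limit. A Noetherian argument, in the spirit of \cite{BC}, then gives Theorem \ref{thm:finite}.

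\section{Description of the spectrum}\label{sec:spectrum}

Throughout, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. In Sections \ref{sec:spectrum} to \ref{sec:inverse}, constants may depend on the cuboids, on $L$ and on $\chi$.

\subsection{The problem on an interval}

For $s\in\R$, let $\mu_0(s)<\mu_1(s)<\dots$ be the eigenvalues of the Robin problem
\begin{equation}\label{eq:robin}
-u''=\mu u\ \text{ on }(0,1),\qquad -u'(0)=su(0),\qquad u'(1)=su(1).
\end{equation}

\begin{lem}\label{lem:interval}
The following statements hold.
\begin{enumerate}
\item Each $\mu_n$ is real analytic on $\R$, with $\mu_n'<0$ and $\mu_n(0)=\pi^2n^2$. Also, $\mu_0'(0)=-2$ and $\mu_0(s)\leq-2s$.
\item As $s\to+\infty$,
\[
\mu_0(s)=-s^2\big(1+(4+o(1))e^{-s}\big),\qquad\mu_1(s)=-s^2\big(1+O(e^{-s})\big).
\]
\item For $s>2$ and $n\geq2$, we have $\mu_n(s)=k^2$, where $k$ is the positive solution of
\begin{equation}\label{eq:glue}
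k-2\arctan(k/s)=\pi(n-1).
\end{equation}
In particular, $\mu_n>0$ on $\R$ for $n\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenvalues of a Sturm--Liouville problem with separated boundary conditions are simple, so they are analytic in $s$. If $u$ is a real normalized eigenfunction, then $\mu_n'(s)=-u(0)^2-u(1)^2$. This is negative, because $u(0)=0$ would force $u'(0)=0$. For $s=0$ and $n=0$ we have $u\equiv1$, and the same constant function, used as a test function, gives $\mu_0(s)\leq-2s$. This proves (1).

Let $s>2$. Then $0$ is not an eigenvalue. A negative eigenvalue $-k^2$ has eigenfunction $\cosh k(x-\frac12)$ or $\sinh k(x-\frac12)$, and accordingly
\[
k\tanh(k/2)=s\qquad\text{or}\qquad k\coth(k/2)=s.
\]
Each equation has exactly one positive root, and the first root is the larger one. Both roots are $s+O(1)$. Substituting this into the equations gives $k=s+o(1)$, and then $k=s(1\pm(2+o(1))e^{-s})$. This proves (2).

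For $\mu=k^2$ with $k>0$, let $\vartheta=\arctan(k/s)$. The waves $\sin(kx-\vartheta)$ and $\sin(k(1-x)-\vartheta)$ satisfy the boundary condition at $0$ and at $1$ respectively. They can be glued into an eigenfunction exactly when they are proportional, that is, when $k-2\vartheta\in\pi\Z$. Since $s>2$, the function $k\mapsto k-2\arctan(k/s)$ increases from $0$ to $\infty$. This gives \eqref{eq:glue}, and the last claim follows because $\mu_n$ is decreasing.
\end{proof}

\subsection{Separation of variables}

For $\bn\in\N_0^d$, let
\begin{equation}\label{eq:F}
F_\bn(\sigma)=\sum_{i=1}^d\ell_i^{-2}\mu_{n_i}(\sigma\ell_i).
\end{equation}
The Laplacian on $\Omega$ with boundary condition $\del_\nu u=\sigma u$ has a complete system of product eigenfunctions, with eigenvalues $F_\bn(\sigma)$. Its kernel is the space of solutions of \eqref{eq:steklov} (compare \cite[Lemma 2.1]{GLPS}).

By Lemma \ref{lem:interval}, $F_\bn'<0$ and $F_\bn(0)\geq0$. The function $F_\bn$ is everywhere positive if all $n_i\geq2$, and otherwise it tends to $-\infty$ as $\sigma\to+\infty$. Hence it has a zero if and only if $\bn$ belongs to
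\[
\I=\{\bn\in\N_0^d:\min_i n_i\leq1\}.
\]
This zero is unique, and we denote it by $\sigma(\bn)$ or $\sigma(\bn;\Omega)$. The Steklov spectrum, with multiplicities, is the family $(\sigma(\bn))_{\bn\in\I}$. We call $\bn$ the \emph{label} of $\sigma(\bn)$. Note that $\sigma(\bn)<\sigma$ if and only if $F_\bn(\sigma)<0$, and that $\sigma(\bn)=0$ only for $\bn=0$. Moreover,
\begin{equation}\label{eq:monotone}
\sigma(\bn)\leq\sigma(\bn')\qquad\text{whenever }n_i\leq n_i'\text{ for all }i.
\end{equation}

When some sides are very short, the low eigenfunctions are in the ground state in those directions. This leads to the following notion.

\begin{defi}
Let $0\leq q\leq d-1$ and $r=d-q$. Put
\[
\I_q=\{\bn\in\I:n_{r+1}=\dots=n_d=0\}.
\]
The \emph{partial spectrum} $\Spec_q(\Omega)$ is the multiset of the numbers $\sigma(\bn)$ with $\bn\in\I_q$. We call $\ell_1,\dots,\ell_r$ the \emph{free} sides and $\ell_{r+1},\dots,\ell_d$ the \emph{frozen} sides.
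\end{defi}

Thus $\Spec_0(\Omega)$ is the whole spectrum. For $q\geq1$, the set $\I_q$ is a copy of $\N_0^r$.

\subsection{Surface waves and edge waves}

To a label $\bn\in\I$ we attach
\[
A=\{i:n_i\geq2\},\qquad Q=d-|A|\geq1,\qquad\bm=(n_i-1)_{i\in A}\in\N^A.
\]
For large $\sigma(\bn)$, the eigenfunction oscillates in the directions of $A$ and decays away from the boundary in the $Q$ other directions. It is a surface wave if $Q=1$. It is an edge wave, carried by facets of codimension $Q$, if $Q\geq2$. Only finitely many labels have $A=\emptyset$.

Let $\beta$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a non-empty set $A\subset\{1,\dots,d\}$ and $1\leq Q\leq d$, define $\Psi=\Psi_{A,Q}:\R^A\to\R^A$ by
\begin{equation}\label{eq:Psi}
\pi\Psi_i(\xi)=\ell_i\xi_i-2\beta\Big(\frac{|\xi|}{R}\Big)\arctan\left(\frac{\sqrt Q\,\xi_i}{|\xi|}\right).
\end{equation}
The last term is bounded and its derivative is $O(1/R)$. We fix $R$ so large that all the maps $\Psi_{A,Q}$ are diffeomorphisms with Lipschitz inverse, and we set
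\[
\omega_{A,Q}(y)=\frac{|\Psi_{A,Q}^{-1}(y)|}{\sqrt Q}.
\]
The sublevel sets of this function are perturbed ellipsoids, since
\begin{equation}\label{eq:ellipsoid}
\omega_{A,Q}(y)=\frac{\pi}{\sqrt Q}\Big(\sum_{i\in A}\frac{y_i^2}{\ell_i^2}\Big)^{1/2}+O(1).
\end{equation}
The map $\Psi$ commutes with the reflection of each coordinate. Therefore $\omega_{A,Q}$ is even in each variable, and for $\emptyset\neq B\subset A$ its restriction to the subspace $\R^B$ is $\omega_{B,Q}$.

\begin{rem}
For $|A|=2$ and $Q=1$, write $t=\xi_2/|\xi|$. When $\xi_1>0$, the arctangent in $\Psi_1$ equals $\arctan\sqrt{1-t^2}$. Up to sign, this is the phase $\theta_{\pi/4}(t)$ of \cite{MSS}.
\end{rem}

\begin{lem}\label{lem:lattice}
There is $c>0$ such that, for all labels with $A\neq\emptyset$,
\[
\sigma(\bn)=\omega_{A,Q}(\bm)+O\big(e^{-c\sigma(\bn)}\big).
\]
\end{lem}

\begin{proof}
We may discard finitely many labels and assume that $\sigma=\sigma(\bn)$ is large. For $i\in A$, define $\xi_i>0$ by $\ell_i^2\xi_i^2=\mu_{n_i}(\sigma\ell_i)$. The gluing condition \eqref{eq:glue} reads
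\[
\ell_i\xi_i-2\arctan(\xi_i/\sigma)=\pi m_i.
\]
Let $\lambda=\min_i\ell_i$. By Lemma \ref{lem:interval}(2), the equation $F_\bn(\sigma)=0$ gives $|\xi|=\sqrt Q\,\sigma(1+O(e^{-\lambda\sigma}))$. Hence $\Psi(\xi)=\bm+O(e^{-\lambda\sigma})$. Since $\Psi^{-1}$ is Lipschitz, we get $\omega_{A,Q}(\bm)=|\xi|/\sqrt Q+O(e^{-\lambda\sigma})=\sigma+O(\sigma e^{-\lambda\sigma})$.
\end{proof}

In $\I_q$, the possible non-empty sets $A$ are the subsets of $\{1,\dots,r\}$ with at most $d-1$ elements. Each pair $(A,\bm)$ comes from exactly $2^{r-|A|}$ labels. The largest families are as follows.
\begin{itemize}
\item If $q=0$, they are given by the $d$ sets $A$ with $d-1$ elements. Each has $Q=1$ and occurs twice.
\item If $q\geq1$, there is only $A=\{1,\dots,r\}$. It has $Q=q$ and occurs once.
\end{itemize}
Counting lattice points with \eqref{eq:ellipsoid} and Lemma \ref{lem:lattice}, we obtain
\begin{equation}\label{eq:weyl}
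\#\{\bn\in\I_q:\sigma(\bn)<\sigma\}=\frac{b_p\,U}{(2\pi)^p}\,\sigma^p+O(\sigma^{p-1}),\qquad
(p,U)=\begin{cases}(d-1,\ S)&\text{if }q=0,\\(r,\ q^{r/2}\ell_1\cdots\ell_r)&\text{if }q\geq1,\end{cases}
\end{equation}
where $b_p$ is the volume of the unit ball of $\R^p$.

\section{Exponential sums over the eigenvalues}\label{sec:sums}

\subsection{The sum over one perturbed ellipsoid}

For $L>0$, let
\[
Z_{A,Q}(L,T)=\sum_{\bm\in\Z^A}\chi\Big(\frac{\omega_{A,Q}(\bm)}T\Big)e^{-iL\omega_{A,Q}(\bm)}.
\]
For an exact ellipsoid, this sum resonates when $L$ is the length of a vector of a dual lattice. The next lemma shows that the perturbation does not move these frequencies. It multiplies the contribution of each vector by a factor of modulus one.

\begin{lem}\label{lem:sum}
Let $p=|A|\geq1$. As $T\to\infty$,
\[
2^{-p}Z_{A,Q}(L,T)=\kappa_p(L)\,Q^{p/2}\Big(\prod_{i\in A}\ell_i\Big)T^{\frac{p+1}2}\sum_{\bj\in\Z^A,\ 2\sqrt Q|\bj|_\ell=L}e^{-i\Theta_Q(\bj)}+O\big(T^{\frac{p-1}2}\big).
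\]
\end{lem}

\begin{proof}
Let $T\geq2R$. The summand is the restriction to $\Z^A$ of a function in $C_c^\infty(\R^A)$, so the Poisson summation formula applies. In each Fourier integral we substitute $y=\Psi(\sqrt Q\,T\eta)$. The cutoff $\beta$ equals $1$ on the domain of integration, and we find
\begin{equation}\label{eq:poisson}
Z_{A,Q}(L,T)=(\sqrt Q\,T)^p\sum_{\bj\in\Z^A}\int\chi(|\eta|)\,J_T(\eta)\,e^{iT(v_\bj\cdot\eta-L|\eta|)-i\,\bj\cdot g(\eta)}\de\eta,
\end{equation}
where
\[
v_\bj=2\sqrt Q\,(j_i\ell_i)_{i\in A},\qquad g_i(\eta)=4\arctan\left(\frac{\sqrt Q\,\eta_i}{|\eta|}\right),\qquad J_T(\eta)=\det\Psi'(\sqrt Q\,T\eta).
\]
On $1\leq|\eta|\leq2$, the function $J_T-\pi^{-p}\prod_{i\in A}\ell_i$ and each of its derivatives are $O(1/T)$.

Consider first the vectors with $|v_\bj|\neq L$. Since the $v_\bj$ form a lattice, there is $c>0$ such that $\big||v_\bj|-L\big|\geq c(1+|\bj|)$ for all of them. Write the exponent in \eqref{eq:poisson} as $iT\phi_\bj$, with
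\[
\phi_\bj(\eta)=v_\bj\cdot\eta-L|\eta|-T^{-1}\bj\cdot g(\eta).
\]
For $T$ larger than a constant independent of $\bj$, we have $|\nabla\phi_\bj|\geq\frac c2(1+|\bj|)$ on $1\leq|\eta|\leq2$. Each derivative of $\phi_\bj$ is $O(1+|\bj|)$ there. Integrating by parts $M$ times bounds the integral by $C_M(T(1+|\bj|))^{-M}$. The total contribution of these vectors is therefore smaller than any power of $1/T$.

There remain finitely many vectors with $|v_\bj|=L$. For these, we treat $e^{-i\,\bj\cdot g}$ as part of the amplitude. Let $\theta_0=v_\bj/L$ and write $\eta=s\theta$ with $|\theta|=1$. The phase becomes $TLs(\theta\cdot\theta_0-1)$. Outside a neighbourhood of $\theta_0$, integration by parts in $s$ shows that the contribution is smaller than any power of $1/T$. At $\theta_0$, the function $\theta\cdot\theta_0-1$ vanishes and has a critical point on the sphere, with Hessian minus the identity. Also, $\bj\cdot g(\theta_0)=\Theta_Q(\bj)$. By stationary phase in $\theta$, the integral equals
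\[
\pi^{-p}\Big(\prod_{i\in A}\ell_i\Big)e^{-i\Theta_Q(\bj)}e^{-\frac{i\pi(p-1)}4}\int\chi(s)\Big(\frac{2\pi}{TLs}\Big)^{\frac{p-1}2}s^{p-1}\de s+O\big(T^{-\frac{p+1}2}\big).
\]
When $p=1$, the sphere consists of two points and the same formula is immediate. Multiplying by $2^{-p}(\sqrt Q\,T)^p$ and summing over $\bj$ completes the proof.
\end{proof}

\subsection{The trace formula}

Define
\[
W_q(L,T)=\sum_{\bn\in\I_q}\chi\Big(\frac{\sigma(\bn)}T\Big)e^{-iL\sigma(\bn)}.
\]
Theorem \ref{thm:trace} concerns $W_0$. We prove it together with its counterpart for partial spectra.

\begin{prop}\label{prop:trace}
Let $q\geq1$, let $U=q^{r/2}\ell_1\cdots\ell_r$ and let $L>0$. As $T\to\infty$,
\[
W_q(L,T)=\kappa_r(L)\,U\,c_{\Omega,q}(L)\,T^{\frac{r+1}2}+O(T^{r/2}),\qquad\text{where}\quad c_{\Omega,q}(L)=\sum_{\bj\in\Z^r,\ 2\sqrt q|\bj|_\ell=L}e^{-i\Theta_q(\bj)}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:trace} and Proposition \ref{prop:trace}]
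For large $T$, the labels with $A=\emptyset$ do not contribute. For the other labels, Lemma \ref{lem:lattice} allows us to replace $\sigma(\bn)$ by $\omega_{A,Q}(\bm)$. The total error is exponentially small in $T$, because only polynomially many labels are involved.

If $f$ is a finitely supported even function on $\Z$, then $\sum_{m\geq1}f(m)=\frac12\big(\sum_{m\in\Z}f(m)-f(0)\big)$. We apply this in each variable, and we use that $\omega_{A,Q}$ restricts to $\omega_{B,Q}$ on $\R^B$. The term $\bm=0$ vanishes for large $T$. Hence, for some $c>0$,
\begin{equation}\label{eq:incl}
W_q(L,T)=\sum_{\substack{A\subset\{1,\dots,r\}\\1\leq|A|\leq d-1}}2^{r-|A|}\,2^{-|A|}\sum_{\emptyset\neq B\subset A}(-1)^{|A|-|B|}Z_{B,\,d-|A|}(L,T)+O(e^{-cT}).
\end{equation}
By Lemma \ref{lem:sum}, the term indexed by $B$ is $O(T^{(|B|+1)/2})$.

If $q\geq1$, the only term with $|B|=r$ is $2^{-r}Z_{\{1,\dots,r\},q}$, and all the others are $O(T^{r/2})$. Lemma \ref{lem:sum} then gives Proposition \ref{prop:trace}.

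If $q=0$, the terms with $|B|=d-1$ are those with $B=A=\{1,\dots,d\}\setminus\{b\}$ for some $b$, and all the others are $O(T^{(d-1)/2})$. Therefore
\[
W_0(L,T)=\kappa_{d-1}(L)\,T^{d/2}\sum_{b=1}^d\frac{2V}{\ell_b}\sum_{\substack{\bj\in\Z^d,\ j_b=0\\2|\bj|_\ell=L}}e^{-i\Theta_1(\bj)}+O\big(T^{(d-1)/2}\big).
\]
Exchanging the two sums, we recognize $c_\Omega(L)$.
\end{proof}

\section{Recovering the sides}\label{sec:inverse}

Different vectors $\bj$ of the same length carry different phases, and their contributions may cancel. We avoid this difficulty by always looking at the first frequency at which two cuboids can differ. Let $\be_1,\dots,\be_d$ be the standard basis. We will use two facts. First,
\begin{equation}\label{eq:axis}
\Theta_Q(\pm\be_i)=4\arctan\sqrt Q.
\end{equation}
Second, if $|\bj|_\ell=\lambda$, then either $\bj=\pm\be_i$ with $\ell_i=\lambda$, or $\bj$ is supported on the indices with $\ell_i<\lambda$.

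\subsection{Recovering the sides from the whole spectrum}

\begin{lem}\label{lem:recover}
Let $\Omega$ and $\Omega'$ be cuboids in $\R^d$ with $S=S'$ and $c_\Omega=c_{\Omega'}$. Then they are isometric.
\end{lem}

\begin{proof}
We begin with the volume. Let $\lambda_0$ be the shortest side of $\Omega$, and suppose that it occurs $u$ times among the $\ell_i$. Then $c_\Omega(L)=0$ for $L<2\lambda_0$. Since $\Theta_1(\pm\be_i)=\pi$, we also have
\[
c_\Omega(2\lambda_0)=-2u\Big(S-\frac{2V}{\lambda_0}\Big),
\]
which is non-zero because $d\geq2$. So $c_\Omega$ determines $\lambda_0$. Now let
\[
y=-\frac{c_\Omega(2\lambda_0)}{2S}=u-\frac{2uV}{\lambda_0S}.
\]
The number $2uV/\lambda_0$ is the area of $2u$ of the faces, so it lies in $(0,S]$. Hence $u-1\leq y<u$. It follows that
\begin{equation}\label{eq:volume}
u=\lfloor y\rfloor+1,\qquad V=\frac{\lambda_0S(u-y)}{2u}.
\end{equation}
In particular, $V=V'$.

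Suppose that the cuboids are not isometric. Let $\lambda$ be the smallest number which occurs with different multiplicities $w$ and $w'$ in the two lists of sides. After permuting coordinates, the sides shorter than $\lambda$ are the same and have the same indices. A term of \eqref{eq:c} depends only on $S$, on $V$, and on the pairs $(j_i,\ell_i)$ with $j_i\neq0$. Thus the vectors supported on sides shorter than $\lambda$ contribute equally to $c_\Omega(2\lambda)$ and $c_{\Omega'}(2\lambda)$, and
\[
c_\Omega(2\lambda)-c_{\Omega'}(2\lambda)=-2(w-w')\Big(S-\frac{2V}\lambda\Big).
\]
The last factor is positive, since $\lambda$ is a side of at least one of the cuboids. This contradicts $c_\Omega=c_{\Omega'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d\neq d'$, or if $d=d'$ and $S\neq S'$, then \eqref{eq:weyl} shows that the integral is at least a positive multiple of $T^d$ for large $T$. Otherwise, Lemma \ref{lem:recover} provides $L>0$ such that $c_\Omega(L)\neq c_{\Omega'}(L)$. Let $W_0$ and $W_0'$ be the sums attached to the two cuboids. By Theorem \ref{thm:trace}, $|W_0(L,T)-W_0'(L,T)|\geq cT^{d/2}$ for some $c>0$ and all large $T$. On the other hand, integration by parts gives, for $T\geq1$,
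\[
|W_0(L,T)-W_0'(L,T)|=\abs{\int(N_\Omega-N_{\Omega'})\frac{\mathrm d}{\mathrm d\sigma}\Big(\chi\Big(\frac\sigma T\Big)e^{-iL\sigma}\Big)\de\sigma}\leq C\int_T^{2T}|N_\Omega-N_{\Omega'}|\de\sigma.
\]
The theorem follows.
\end{proof}

\begin{rem}
For the cuboid $1\times4\times4$ of Remark \ref{rem:example}, the first frequency is $L=2$, with $c_\Omega(2)=-32$. For $2\times2\times5$, it is $L=4$, with $c_\Omega(4)=-112$. Formula \eqref{eq:volume} returns $(u,V)=(1,16)$ and $(u,V)=(2,20)$ respectively, as it should.
\end{rem}

\subsection{Recovering the sides from a partial spectrum}

The frozen sides do not appear in Proposition \ref{prop:trace}. Their number is nevertheless visible in the phase \eqref{eq:axis}, and their lengths are visible in exponentially small corrections.

\begin{prop}\label{prop:partial}
Let $\Omega\subset\R^d$ and $\Omega'\subset\R^{d'}$ be cuboids, and let $1\leq q\leq d-1$ and $1\leq q'\leq d'-1$. If $\Spec_q(\Omega)=\Spec_{q'}(\Omega')$, then $\Omega$ and $\Omega'$ are isometric.
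\end{prop}

\begin{proof}
By \eqref{eq:weyl}, we have $r=r'$ and $U=U'$. Proposition \ref{prop:trace} then gives $c_{\Omega,q}=c_{\Omega',q'}$.

Let $\lambda_0$ be the shortest free side of $\Omega$, and let $u$ be its multiplicity among the free sides. The smallest $L$ with $c_{\Omega,q}(L)\neq0$ is $2\sqrt q\,\lambda_0$, and the value there is
\[
2u\,e^{-4i\arctan\sqrt q}.
\]
The function $q\mapsto4\arctan\sqrt q$ is injective from $\N$ into $[\pi,2\pi)$. So the argument of this value determines $q$. Hence $q=q'$ and $d=d'$.

Suppose that the lists of free sides are not permutations of each other. Let $\lambda$ be the smallest number occurring in them with different multiplicities $w$ and $w'$. As in the proof of Lemma \ref{lem:recover}, the vectors supported on shorter sides cancel in the difference, and
\[
c_{\Omega,q}(2\sqrt q\,\lambda)-c_{\Omega',q}(2\sqrt q\,\lambda)=2(w-w')e^{-4i\arctan\sqrt q}\neq0.
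\]
This is a contradiction. After permuting the free sides, we may thus assume that $\ell_i=\ell_i'$ for $i\leq r$.

Finally, suppose that the lists of frozen sides are not permutations of each other. Let $\lambda$ now be the smallest number occurring in these lists with different multiplicities $w$ and $w'$, say with $w>w'$. Denote by $F_\bn$ and $\tilde F_\bn$ the functions \eqref{eq:F} for $\Omega$ and $\Omega'$. For $\bn\in\I_q$, their difference does not depend on $\bn$, and by Lemma \ref{lem:interval}(2) it equals
\[
\sum_{i>r}\Big(\ell_i^{-2}\mu_0(\sigma\ell_i)-(\ell_i')^{-2}\mu_0(\sigma\ell'_i)\Big)=-\big(4(w-w')+o(1)\big)\sigma^2e^{-\lambda\sigma}
\]
as $\sigma\to\infty$. Indeed, the frozen sides shorter than $\lambda$ cancel exactly, and so do the terms $-q\sigma^2$. Hence there is $\sigma_*$ such that $F_\bn(\sigma)<\tilde F_\bn(\sigma)$ for all $\sigma\geq\sigma_*$ and all $\bn\in\I_q$.

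Choose $\bn_*\in\I_q$ such that $\sigma:=\sigma(\bn_*;\Omega')\geq\sigma_*$. Every $\bn\in\I_q$ with $\tilde F_\bn(\sigma)<0$ satisfies $F_\bn(\sigma)<0$. In addition, $F_{\bn_*}(\sigma)<0=\tilde F_{\bn_*}(\sigma)$. So $\Spec_q(\Omega)$ has strictly more elements below $\sigma$ than $\Spec_q(\Omega')$, which is a contradiction.
\end{proof}

\section{Finitely many eigenvalues}\label{sec:finite}

\subsection{Degenerating cuboids}

Even up to dilation, cuboids do not form a compact set. The next lemma describes what happens to the low eigenvalues along an arbitrary sequence. The important point is that the functions $\tau_\bn$ are analytic at the limit as well. By a \emph{box} we mean a product of compact intervals.

\begin{lem}\label{lem:compact}
Let $(\Omega_\nu)_{\nu\in\N}$ be cuboids in $\R^d$ with sides $1=\ell_1^\nu\geq\dots\geq\ell_d^\nu$. After passing to a subsequence, we can find an integer $0\leq q\leq d-1$, a box $\mathcal B$, points $a_\nu\to a_\infty$ in $\mathcal B$, numbers $h_\nu>0$ and, for each $\bn\in\I_q$, a function $\tau_\bn$ which is real analytic in a neighbourhood of $\mathcal B$, such that the following hold.
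\begin{enumerate}
\item We have $\sigma(\bn;\Omega_\nu)=h_\nu\tau_\bn(a_\nu)$ for all $\nu$ and all $\bn\in\I_q$.
\item We have $\tau_\bn(a_\infty)>0$ for $\bn\neq0$. As $t\to\infty$, the number of $\bn\in\I_q$ with $\tau_\bn(a_\infty)<t$ is of exact order $t^{d-1}$ if $q=0$, and of exact order $t^{r/2}$ if $q\geq1$.
\item Let $t>0$ be different from all the $\tau_\bn(a_\infty)$. For large $\nu$, the labels $\bn\in\I$ with $\sigma(\bn;\Omega_\nu)<h_\nu t$ are exactly the labels $\bn\in\I_q$ with $\tau_\bn(a_\infty)<t$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\ell_i^\nu\to\ell_i^\infty$ for each $i$. Let $r\geq1$ be the number of positive limits and let $q=d-r$. Dropping finitely many terms, we have $\ell_i^\nu\geq\ell_i^\infty/2$ for all $i$.

If $q=0$, take $\mathcal B=\prod_i[\ell_i^\infty/2,1]$, $a_\nu=(\ell_i^\nu)_i$ and $h_\nu=1$. Let $\tau_\bn$ be $\sigma(\bn)$, seen as a function of the sides. It is analytic by the implicit function theorem, since $F_\bn'<0$. Then (1) is clear and (2) follows from \eqref{eq:weyl}.

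Suppose now that $q\geq1$. Put $h_\nu=\ell_d^\nu$ and $w_i^\nu=\ell_d^\nu/\ell_i^\nu\in(0,1]$ for $i>r$. We may assume that $w_i^\nu\to w_i^\infty$. The idea is to regard these ratios as independent variables. Let $\mathcal B$ be the box of points $a=(\ell_1,\dots,\ell_d,w_{r+1},\dots,w_{d-1})$ with
\[
\ell_i\in[\ell_i^\infty/2,1]\quad(1\leq i\leq d),\qquad w_i\in[0,1]\quad(r<i<d),
\]
and set $w_d=1$. Let $a_\nu$ be the point defined by $\Omega_\nu$. By Lemma \ref{lem:interval}(1), the function $\gamma(s)=-\mu_0(s)/s$ is analytic on $\R$, with $\gamma(0)=2$ and $\gamma(s)\geq2$ for $s\geq0$. For $\bn\in\I_q$, define
\[
\Phi_\bn(\tau,a)=\sum_{i\leq r}\ell_i^{-2}\mu_{n_i}(\tau\ell_d\ell_i)-\tau\sum_{i>r}w_i\,\gamma(\tau\ell_d\ell_i).
\]
This function is analytic near $\R\times\mathcal B$, and $\Phi_\bn(\tau,a_\nu)$ is the value at $\sigma=h_\nu\tau$ of the function $F_\bn$ of $\Omega_\nu$. On $\R\times\mathcal B$ we have
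\[
\del_\tau\Phi_\bn=\sum_{i\leq r}\frac{\ell_d}{\ell_i}\,\mu_{n_i}'(\tau\ell_d\ell_i)+\sum_{i>r}w_i\,\mu_0'(\tau\ell_d\ell_i)<0,
\]
because every term is non-positive and the one with $i=d$ is negative. Furthermore, $\Phi_\bn(0,a)\geq0$, and $\Phi_\bn(\tau,a)\leq\Phi_\bn(0,a)-2\tau$ for $\tau\geq0$. So there is $C_\bn>0$ such that
\[
\Phi_\bn(-1,a)>0>\Phi_\bn(C_\bn,a),\qquad\del_\tau\Phi_\bn(\tau,a)<0\quad(-1\leq\tau\leq C_\bn)
\]
for all $a\in\mathcal B$. By compactness, these inequalities persist for $a$ in a neighbourhood of $\mathcal B$. There, $\Phi_\bn(\cdot,a)$ has a unique zero $\tau_\bn(a)$ in $(-1,C_\bn)$, which is analytic in $a$. This proves (1). At $a_\infty$ we have $\ell_d=0$, so
\[
\tau_\bn(a_\infty)=\frac{\pi^2}{2\sum_{i>r}w_i^\infty}\sum_{i\leq r}\frac{n_i^2}{(\ell_i^\infty)^2},
\]
which proves (2).

We prove (3) for all $q$ at once. For $i\leq r$ and $M\in\N$, the vector $M\be_i$ lies in $\I_q$, since $d\geq2$. By (2), we can choose $M$ such that $\tau_{M\be_i}(a_\infty)>t$ for all $i\leq r$. Then $\sigma(M\be_i;\Omega_\nu)>h_\nu t$ for large $\nu$. For $i>r$, the function \eqref{eq:F} of $\Omega_\nu$ satisfies
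\[
F_{\be_i}(h_\nu t)=(\ell_i^\nu)^{-2}\mu_1(h_\nu t\ell_i^\nu)-t\sum_{k\neq i}\frac{h_\nu}{\ell_k^\nu}\,\gamma(h_\nu t\ell_k^\nu).
\]
The first term tends to $+\infty$, as $\mu_1(0)=\pi^2$. The sum is bounded, as $h_\nu\leq\ell_k^\nu\leq1$. Hence $\sigma(\be_i;\Omega_\nu)>h_\nu t$ for large $\nu$.

By \eqref{eq:monotone} and its limit as $\nu\to\infty$, both sets of labels in (3) are contained, for large $\nu$, in the finite set $\{\bn\in\I_q:\max_in_i<M\}$. On this set, the claim follows from (1) and the continuity of $\tau_\bn$.
\end{proof}

\subsection{Proof of the uniform bound}

We will use the following special case of a theorem of Frisch on semianalytic compact Stein sets.

\begin{thm}[Frisch \cite{Frisch}, 1967]\label{thm:frisch}
Let $\mathcal B\subset\R^m\subset\mathbb C^m$ be a box. The ring of germs along $\mathcal B$ of holomorphic functions is Noetherian.
\end{thm}

Consequently, if each of the functions $f_1,f_2,\dots$ is real analytic in some neighbourhood of $\mathcal B$, then finitely many of them generate the same ideal as the whole sequence. Every point of $\mathcal B$ where these finitely many functions vanish is then a zero of all the $f_i$.

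\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that the theorem fails for some $D$. Then for every $\nu\in\N$ there is a pair of non-isometric cuboids of dimensions at most $D$ whose first $\nu$ non-zero eigenvalues agree. Along a subsequence, the two dimensions $d$ and $d'$ are constant. We dilate each cuboid so that its longest side is $1$, and we order its sides decreasingly. We obtain cuboids $\Omega_\nu$, $\Omega_\nu'$ and numbers $\rho_\nu>0$ such that
\begin{equation}\label{eq:agree}
\sigma_k(\Omega_\nu)=\rho_\nu\,\sigma_k(\Omega_\nu')\qquad\text{for }0\leq k\leq\nu,
\end{equation}
while $\Omega_\nu$ is not isometric to $\rho_\nu^{-1}\Omega_\nu'$. Apply Lemma \ref{lem:compact} to both sequences, and mark with primes the objects attached to the second one. Put $x_\nu=\rho_\nu h_\nu'/h_\nu$.

By Lemma \ref{lem:compact}, for each $k$ the ratio $\sigma_k(\Omega_\nu)/h_\nu$ converges to the term of index $k$ in the increasing rearrangement of the family $(\tau_\bn(a_\infty))$, and similarly for $\Omega_\nu'$. These limits are positive for $k=1$. Hence \eqref{eq:agree} shows that $x_\nu$ converges to some $x_\infty\in(0,\infty)$. Letting $\nu\to\infty$ for each fixed $k$, we then get the equality of multisets
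\begin{equation}\label{eq:limit}
\{\tau_\bn(a_\infty):\bn\in\I_q\}=\{x_\infty\tau'_\bn(a'_\infty):\bn\in\I'_{q'}\}.
\end{equation}

Let $t_0<t_1<\dots$ be the distinct elements of this multiset. Let $C_s\subset\I_q$ and $C_s'\subset\I'_{q'}$ be the sets of labels which give the value $t_s$ on the left and on the right. They are finite and have the same cardinality, and they partition $\I_q$ and $\I'_{q'}$ as $s$ varies. Consider the polynomials in $z$
\[
P_s(z;a,a',x)=\prod_{\bn\in C_s}\big(z-\tau_\bn(a)\big)-\prod_{\bn\in C_s'}\big(z-x\tau'_\bn(a')\big).
\]
Their coefficients are real analytic near the box $\mathcal B\times\mathcal B'\times[x_\infty/2,2x_\infty]$, which does not depend on $s$. By Theorem \ref{thm:frisch}, there is $s_0$ such that, at any point of this box, the vanishing of $P_0,\dots,P_{s_0}$ implies the vanishing of every $P_s$.

We now apply Lemma \ref{lem:compact}(3) to the first sequence at the finitely many values $t=(t_s+t_{s+1})/2$ with $s\leq s_0$, and to the second sequence at the values $t/x_\infty$. For large $\nu$, the ordered spectrum of $\Omega_\nu$ begins with the eigenvalues labelled by $C_0$, continues with those labelled by $C_1$, and so on up to $C_{s_0}$. The same holds for $\Omega_\nu'$ with the sets $C_s'$. Once $\nu\geq|C_0|+\dots+|C_{s_0}|$, it follows from \eqref{eq:agree} that $P_0,\dots,P_{s_0}$ vanish at $(a_\nu,a_\nu',x_\nu)$.

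Fix such a large $\nu$, with $x_\nu\in[x_\infty/2,2x_\infty]$. Then every $P_s$ vanishes at $(a_\nu,a_\nu',x_\nu)$, so the two products defining $P_s$ have the same roots. Taking the union over $s$ and multiplying by $h_\nu$, we conclude that
\begin{equation}\label{eq:final}
\Spec_q(\Omega_\nu)=\Spec_{q'}(\rho_\nu^{-1}\Omega_\nu').
\end{equation}

If $q=q'=0$, the two cuboids in \eqref{eq:final} are isometric by Theorem \ref{thm:main}. If $q\geq1$ and $q'\geq1$, they are isometric by Proposition \ref{prop:partial}. Both conclusions contradict our choice. There remains the case where exactly one of $q$ and $q'$ vanishes, say $q=0$ and $q'\geq1$. Then \eqref{eq:final} and \eqref{eq:weyl} give $d-1=r'$, whereas \eqref{eq:limit} and Lemma \ref{lem:compact}(2) give $d-1=r'/2$. This is impossible, since $d\geq2$.
\end{proof}

\subsection{Discussion}\label{sec:discussion}

Theorem \ref{thm:finite} has no analogue for the classical eigenvalue problems. Given $K$, the first $K$ non-zero Neumann eigenvalues of the rectangle $1\times\varepsilon$ are $\pi^2k^2$, $1\leq k\leq K$, for every $\varepsilon<1/K$. Likewise, the first $K$ Dirichlet eigenvalues of the cuboid $1\times\varepsilon_1\times\varepsilon_2$ depend only on $\varepsilon_1^{-2}+\varepsilon_2^{-2}$ when both $\varepsilon_i$ are small. In those problems, a short side only adds a constant to the low eigenvalues. In \eqref{eq:F}, it adds the function $\ell_i^{-2}\mu_0(\sigma\ell_i)$, which different eigenvalues sample at different points.

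The proof of Theorem \ref{thm:finite} is not effective. We know that $K(D)\geq D$. Indeed, the map $\ell\mapsto(\sigma_1,\dots,\sigma_{K(D)})$ is continuous and injective on the open set $\{\ell_1>\dots>\ell_D>0\}\subset\R^D$, so the bound follows from invariance of domain. We do not know the smallest admissible value of $K(D)$.

Finally, our results compare a cuboid with other cuboids only. We do not know whether a cuboid is determined by its Steklov spectrum among all convex polyhedra. To approach this question by our method, one would need a version of Theorem \ref{thm:trace} for polyhedra on which the variables do not separate.

\end{document}
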